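\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ric}{\textup{Ric}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sL}{\mathscr{L}}

\begin{document}
\title[Conical K\"ahler-Ricci Solitons]{A Scalar Proof of Rotational Symmetry for Conical K\"ahler-Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Chodosh--Fong theorem, which characterizes Cao's expanding K\"ahler-Ricci solitons by positive bisectional curvature and $C^2$-convergence to a $U(n)$-invariant cone. The proof compares one K\"ahler potential with a dilate of another at a point where their difference is largest. It uses the curvature hypothesis only through $\Ric\geq 0$.
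\end{abstract}
\maketitle

\section{Introduction}

By an expanding gradient K\"ahler-Ricci soliton we mean a complete, connected K\"ahler manifold $(M,g)$ together with a function $f$ such that $2\Ric+g=2D^2f$. In holomorphic coordinates, the equation reads
\begin{equation}\label{eq:KRS}
2R_{i\bar j}+g_{i\bar j}=2\partial_i\partial_{\bar j}f,\qquad D_iD_jf=0.
\end{equation}
Such solitons describe self-similar Ricci flows that emerge from cones. The basic examples are the $U(n)$-invariant solitons on $\C^n$ found by Cao \cite{Cao97}. Their cones are the metrics $g_\alpha$ on $\C^n\setminus\{0\}$ with components $(g_\alpha)_{i\bar j}=\partial_i\partial_{\bar j}|z|^{2\alpha}$.

Chodosh--Fong \cite{CF16} proved that Cao's examples are the only ones with positive holomorphic bisectional curvature and the following behavior at infinity. We write $\rho_\lambda(z)=\lambda z$.

\begin{definition}\label{defi:cone}
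Let $\alpha\in(0,1)$. We call $(M^{2n},g)$ \emph{asymptotically conical} with cone angle $2\pi\alpha$ when there are compact sets $K_1,K_2$ and a biholomorphism $F:\C^n\setminus K_1\to M\setminus K_2$ for which
\[
\lambda^{-2\alpha}\rho_\lambda^*(F^*g)\to g_\alpha\quad\text{in } C^2_{\loc}(\C^n\setminus K_1,g_\alpha)\text{ as }\lambda\to\infty.
\]
\end{definition}

Positive bisectional curvature implies positive Ricci curvature, so their theorem is contained in the following statement.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $(M^{2n},g,f)$ be an asymptotically conical expanding gradient K\"ahler-Ricci soliton with $\Ric\geq0$. Then there is a holomorphic isometry from $(M,g)$ to Cao's $U(n)$-invariant soliton with the same cone angle. It identifies the soliton potentials up to an additive constant.
\end{theorem}

The proof in \cite{CF16} adapts Brendle's method of approximate Killing fields \cite{Bre13}. It invokes the uniformization theorem of Chau--Tam \cite{CT06}, derives $C^2$ asymptotics for $f$, and shows that the Lie derivatives of $g$ along the rotations solve a Lichnerowicz equation. It then concludes with a maximum principle for tensors, which needs the sign of the bisectional curvature.

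Uniqueness has since been studied for general K\"ahler cones. Following Siepmann \cite{Sie13}, Conlon--Deruelle \cite[Theorem C]{CD20} reduce it to a complex Monge--Amp\`ere equation. They assume that the two solitons live on one manifold, have the same vector field, and approach each other at a polynomial rate. Definition \ref{defi:cone} does not include any of this. Conlon--Deruelle--Sun \cite[Corollary B]{CDS24} prove uniqueness under quadratic decay of the curvature with all derivatives, by combining \cite{CD20} with a structure theorem and the uniqueness of canonical models. See also Chen \cite{Che25} for flows that are not assumed to be self-similar.

Our argument has two parts. First, Liouville's theorem shows that $\nabla f$ is a multiple of the Euler field, and its flow then extends $F$ to all of $\C^n$. Second, the explicit function $2f+2\log\det(g_{i\bar j})$ is a K\"ahler potential, and it solves a scalar equation which is invariant under dilations. A slightly dilated solution is larger to leading order at infinity, so it is a barrier. For this reason no rate of convergence is needed. Nor do we need a uniformization theorem, a $\partial\bar\partial$-lemma, or an elliptic equation for tensors. Apart from textbook facts, we quote only the existence of Cao's solitons.

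Several of the ingredients are borrowed. The use of the Hartogs and Liouville theorems, and the shift of the origin, come from \cite{CF16}, where Liouville's theorem is applied to different vector fields. Using the soliton flow to produce global coordinates goes back to Bryant \cite{Bry08} and Chau--Tam \cite{CT05}. The reduction to a Monge--Amp\`ere equation is standard (cf.\ \cite{Bry08,Sie13,CD20}), and the computation at a maximum point is the one in Calabi's proof of uniqueness for negative K\"ahler-Einstein metrics. Comparison with a rescaled solution is also a familiar device in elliptic theory, although we have not seen it used for this problem.

Section \ref{sec:prelim} fixes notation. The coordinates are constructed in Section \ref{sec:asymp}, the potentials are compared in Section \ref{sec:PDE}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:further}, which is not needed for that proof, removes the curvature hypothesis when the conical end is the only end.

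\section{Preliminaries}\label{sec:prelim}

Let $X=\nabla f$. As an identity between endomorphisms, the soliton equation is
\begin{equation}\label{eq:DX}
DX=\tfrac12\Id+\Ric.
\end{equation}
The right side is symmetric and commutes with $J$. Hence $X$ is real holomorphic and $JX$ is a Killing field. Also $(JX)f=g(JX,X)=0$.

\subsection{K\"ahler cones}
Let $E=z^i\partial_i+\bar z^i\partial_{\bar i}$ be the Euler field, whose flow is $z\mapsto e^tz$. The matrix $(g_\alpha)_{i\bar j}$ has eigenvalue $\alpha^2|z|^{2\alpha-2}$ in the radial direction and $\alpha|z|^{2\alpha-2}$ on its orthogonal complement. Thus $g_\alpha$ is uniformly equivalent to $|z|^{2\alpha-2}\delta$, where $\delta$ is the Euclidean metric. The field $E$ is the $g_\alpha$-gradient of $\alpha|z|^{2\alpha}$, and $\sL_Eg_\alpha=2\alpha g_\alpha$. Therefore
\begin{equation}\label{eq:cone}
|E|^2_{g_\alpha}=2\alpha^2|z|^{2\alpha},\qquad D^{g_\alpha}E=\alpha\,\Id.
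\end{equation}

All $o$ and $O$ terms below refer to $|z|\to\infty$ and are uniform in the direction. We write $g\sim g_\alpha$ for $|g-g_\alpha|_{g_\alpha}=o(1)$, and we often omit $F^*$ from the notation. Definition \ref{defi:cone} gives
\begin{equation}\label{eq:asymp}
g\sim g_\alpha,\qquad |DE-\alpha\,\Id|_g=o(1),\qquad |\Ric|_g=O(|z|^{-2\alpha}).
\end{equation}
To see this, apply the $C^2$ convergence along one large sphere. The dilations preserve $E$, and multiplying a metric by a constant changes neither its connection nor its Ricci $(0,2)$-tensor.

\subsection{Cao's solitons}
The following existence result is obtained by integrating an ODE.

\begin{theorem}[Cao \cite{Cao97}; see also {\cite[Theorem 1.3]{FIK03}}]\label{thm:cao}
For each $n\geq 2$ and $\alpha\in(0,1)$ there is a $U(n)$-invariant expanding gradient K\"ahler-Ricci soliton on $\C^n$ which has positive bisectional curvature and is asymptotically conical with cone angle $2\pi\alpha$.
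\end{theorem}

\section{Refined Conical Coordinates}\label{sec:asymp}

Throughout this section, $(M^{2n},g,f)$ is an asymptotically conical expanding gradient K\"ahler-Ricci soliton and $n\geq2$. We begin by computing $X$ exactly.

\begin{lemma}\label{lem:euler}
After a translation of the coordinates, $2\alpha X=E$ on some region $\{|z|\geq R\}$, and we still have $g\sim g_\alpha$.
\end{lemma}

\begin{proof}
The field $Y=2\alpha X-E$ is defined and real holomorphic outside a ball. By \eqref{eq:DX} and \eqref{eq:asymp},
\[
|DY|_g=|2\alpha\,\Ric+\alpha\,\Id-DE|_g=o(1).
\]
The radial segment from a fixed large sphere to $z$ has $g$-length $O(|z|^\alpha)$. Integrating along it gives $|Y|_g=o(|z|^\alpha)$. Since $g$ is comparable to $|z|^{2\alpha-2}\delta$, the holomorphic coefficients of $Y^{1,0}$ are $o(|z|)$. They extend to $\C^n$ by Hartogs' theorem, so by Liouville's theorem they are constants $b^i$.

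Thus $2\alpha X^{1,0}=(z^i+b^i)\partial_i$, and we take $z+b$ as the new coordinate. The matrix $(g_\alpha)_{i\bar j}$ is smooth and homogeneous of degree $2\alpha-2$, so a translation changes it by $O(|z|^{2\alpha-3})$. Hence $g\sim g_\alpha$ persists.
\end{proof}

Next we carry these coordinates inward along the flow. This is the only step that uses the sign of the curvature.

\begin{lemma}\label{lem:extend}
If $\Ric\geq0$, then the chart $F|_{\{|z|\geq R\}}$ of Lemma \ref{lem:euler} extends to a biholomorphism $\C^n\to M$.
\end{lemma}

\begin{proof}
Since $g$ is complete and $D^2f\geq\frac12g$, the function $f$ has compact sublevel sets and a minimum point $p$. So the flow $\Psi_t$ of $-2\alpha X$ exists for all $t\geq0$. Each $\Psi_t$ is holomorphic, is injective, and fixes $p$. From $\sL_Xg\geq g$ we get $\Psi_t^*g\leq e^{-2\alpha t}g$, and hence
\begin{equation}\label{eq:contract}
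d(\Psi_t(x),p)\leq e^{-\alpha t}d(x,p).
\end{equation}

By Lemma \ref{lem:euler}, for $|z|\geq R$ and $t\geq0$ we have
\begin{equation}\label{eq:extend}
F(z)=\Psi_t\big(F(e^tz)\big).
\end{equation}
For any $z\neq0$, the right side is therefore independent of $t\geq0$ once $e^t|z|\geq R$, and we use it to define $F(z)$. On each region $\{|z|>\varepsilon\}$ a single $t$ will do, so $F$ is holomorphic and injective on $\C^n\setminus\{0\}$. It omits $p$, because $\Psi_t^{-1}(p)=\{p\}$ and $X\neq0$ on $F(\{|z|\geq R\})$.

Taking $e^t=R/|z|$ in \eqref{eq:contract} and \eqref{eq:extend} shows that $F(z)\to p$ as $z\to0$. By Riemann's extension theorem, setting $F(0)=p$ gives an injective holomorphic map $\C^n\to M$. Such a map is a biholomorphism onto an open set. The metric $F^*g$ on $\C^n$ is complete, since $F^*g\sim g_\alpha$ and $\alpha>0$. So the image is also closed, and it equals $M$.
\end{proof}

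The equation $2\alpha X=E$ extends to $\C^n$ by the identity theorem. After adding a constant to $f$, we arrive at the following normal form.

\begin{corollary}\label{coro:normal}
A soliton as in Theorem \ref{thm:main} is holomorphically isometric to a soliton $(\C^n,g,f)$ with
\begin{equation}\label{eq:normal}
X=\frac{1}{2\alpha}E,\qquad f(0)=0,\qquad g\sim g_\alpha.
\end{equation}
\end{corollary}

\section{A PDE for the K\"ahler Potential}\label{sec:PDE}

In the normal form, a K\"ahler potential can be written down directly. Subscripts on functions denote coordinate derivatives.

\begin{lemma}\label{lem:potential}
Let $(\C^n,g,f)$ be a soliton satisfying \eqref{eq:normal}, and set
\[
\varphi=2f+2\log\det(g_{i\bar j}).
\]
Then $\varphi_{i\bar j}=g_{i\bar j}$ and $X\varphi=2f$. Moreover,
\begin{gather}
\varphi=\frac1{2\alpha}E\varphi+2\log\det(\varphi_{i\bar j}),\label{eq:MA}\\
\varphi=(1+o(1))|z|^{2\alpha}.\label{eq:growth}
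\end{gather}
\end{lemma}

\begin{proof}
Since $R_{i\bar j}=-\partial_i\partial_{\bar j}\log\det(g_{k\bar l})$, equation \eqref{eq:KRS} says that $\varphi_{i\bar j}=g_{i\bar j}$.

Let $Z=\frac12(X-\sqrt{-1}JX)=\frac1{2\alpha}z^i\partial_i$. Then
\[
\partial_{\bar j}(Z\varphi)=Z^ig_{i\bar j}=g(X,\partial_{\bar j})=\partial_{\bar j}f,
\]
so $Z\varphi-f$ is holomorphic. The flow of $JX$ consists of the unitary maps $z\mapsto e^{\sqrt{-1}\theta}z$. They preserve $g$ and $f$, and hence $\varphi$. Thus $Z\varphi-f=\frac12X\varphi-f$ is real as well as holomorphic, so it is constant. It vanishes at the origin, so $X\varphi=2f$. Substituting this into the definition of $\varphi$ gives \eqref{eq:MA}.

Finally, by \eqref{eq:cone} and \eqref{eq:normal},
\[
Ef=g(X,E)=\frac1{2\alpha}|E|_g^2=(\alpha+o(1))|z|^{2\alpha}.
\]
Integrating along rays gives $2f=(1+o(1))|z|^{2\alpha}$. As $\log\det(g_{i\bar j})=O(\log|z|)$, we obtain \eqref{eq:growth}.
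\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:unique}
At most one smooth, strictly plurisubharmonic function on $\C^n$ satisfies \eqref{eq:MA} and \eqref{eq:growth}.
\end{proposition}

\begin{proof}
Let $\varphi$ and $\psi$ be two such functions. Fix $\lambda>1$ and put
\[
\chi(z)=\psi(\lambda z)+4n\log\lambda.
\]
We have $(E\chi)(z)=(E\psi)(\lambda z)$ and $\det(\chi_{i\bar j})(z)=\lambda^{2n}\det(\psi_{i\bar j})(\lambda z)$. So $\chi$ also solves \eqref{eq:MA}. By \eqref{eq:growth},
\[
\varphi-\chi=(1-\lambda^{2\alpha}+o(1))|z|^{2\alpha}\to-\infty,
\]
so $\varphi-\chi$ attains its maximum. At a maximum point, $E\varphi=E\chi$ and $0<(\varphi_{i\bar j})\leq(\chi_{i\bar j})$. Subtracting the two equations there gives
\[
\max(\varphi-\chi)=2\log\frac{\det(\varphi_{i\bar j})}{\det(\chi_{i\bar j})}\leq0.
\]
Thus $\varphi(z)\leq\psi(\lambda z)+4n\log\lambda$ for every $z$. Letting $\lambda\downarrow1$ gives $\varphi\leq\psi$, and the reverse inequality follows by symmetry.
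\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{coro:normal}, both $(M,g,f)$ and the soliton of Theorem \ref{thm:cao} can be put in the form \eqref{eq:normal}, with the same $\alpha$. By Lemma \ref{lem:potential} and Proposition \ref{prop:unique}, they then have the same function $\varphi$. Hence they have the same metric $g_{i\bar j}=\varphi_{i\bar j}$ and the same soliton potential $f=\frac1{4\alpha}E\varphi$.
\end{proof}

\begin{remark}
Rotational symmetry itself does not depend on Theorem \ref{thm:cao}. For $A\in U(n)$, the function $\varphi\circ A$ again satisfies \eqref{eq:MA} and \eqref{eq:growth}, so it equals $\varphi$.
\end{remark}

\section{Further discussion}\label{sec:further}

We close by noting that the curvature hypothesis can be dropped if $F$ describes all of $M$ near infinity. When the curvature decays quadratically with all derivatives, uniqueness without a sign condition is known from \cite{CDS24}.

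\begin{proposition}
In Theorem \ref{thm:main}, the hypothesis $\Ric\geq0$ may be replaced by the hypothesis that the sets $F(\{|z|>R\})$, for large $R$, form a basis of neighborhoods of infinity in $M$.
\end{proposition}

\begin{proof}
Only Lemma \ref{lem:extend} needs a new proof. By Lemma \ref{lem:euler}, the field $X$ is linear outside a compact set, so it is complete. Formula \eqref{eq:extend} again defines a biholomorphism $F$ from $\C^n\setminus\{0\}$ onto an open set $\Omega\subset M$. The image of the punctured ball $B^*=\{0<|z|<R\}$ is relatively compact, because it is disjoint from $F(\{|z|>R\})$.

Define $G:M\to\C^n$ to be $F^{-1}$ on $\Omega$ and $0$ elsewhere. The sets $F(\{|z|\geq\varepsilon\})$ are closed in $M$, so $G$ is continuous. Rad\'o's theorem states that a continuous function which is holomorphic off its zero set is holomorphic. Hence $G$ is holomorphic, and $\Omega$ is dense by the identity theorem. Also $G^{-1}(0)$ is nonempty, since $F(B^*)$ is relatively compact.

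The function $\varphi=2f+2\log\det(g_{i\bar j})$ is plurisubharmonic on $\C^n\setminus\{0\}$ by \eqref{eq:KRS}. As $n\geq2$, each point of $B^*$ lies on a complex affine line that misses the origin. The maximum principle on that line gives $\varphi\leq\max_{|z|=R}\varphi$ on $B^*$. Since $f$ is bounded on $B^*$, so is $\det(g_{i\bar j})$. Equivalently, $|dG^1\wedge\dots\wedge dG^n|_g$ has a positive lower bound on $F(B^*)$. By continuity the same bound holds on $G^{-1}(0)$.

Thus $G$ is a surjective local biholomorphism. If $0$ had two preimages, then so would all nearby points, contrary to the injectivity of $G$ on $\Omega$. So $G$ is a biholomorphism, and $G^{-1}$ is the required extension.
\end{proof}

\begin{thebibliography}{CDS24}

\bibitem[Bre13]{Bre13}
Simon Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. \textbf{194} (2013), 731--764.

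\bibitem[Bry08]{Bry08}
Robert L. Bryant, \emph{Gradient K\"ahler Ricci solitons}, Ast\'erisque \textbf{321} (2008), 51--97, arXiv:math/0407453.

\bibitem[Cao97]{Cao97}
Huai-Dong Cao, \emph{Limits of solutions to the K\"ahler-Ricci flow}, J. Differential Geom. \textbf{45} (1997), 257--272.

\bibitem[CD20]{CD20}
Ronan J. Conlon and Alix Deruelle, \emph{Expanding K\"ahler-Ricci solitons coming out of K\"ahler cones}, J. Differential Geom. \textbf{115} (2020), 303--365, arXiv:1607.03546.

\bibitem[CDS24]{CDS24}
Ronan J. Conlon, Alix Deruelle, and Song Sun, \emph{Classification results for expanding and shrinking gradient K\"ahler-Ricci solitons}, Geom. Topol. \textbf{28} (2024), 267--351, arXiv:1904.00147.

\bibitem[CF16]{CF16}
Otis Chodosh and Frederick Tsz-Ho Fong, \emph{Rotational symmetry of conical K\"ahler-Ricci solitons}, Math. Ann. \textbf{364} (2016), 777--792, arXiv:1304.0277.

\bibitem[Che25]{Che25}
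Longteng Chen, \emph{Uniqueness of asymptotically conical K\"ahler-Ricci flow}, preprint (2025), arXiv:2505.00167.

\bibitem[CT05]{CT05}
Albert Chau and Luen-Fai Tam, \emph{A note on the uniformization of gradient K\"ahler Ricci solitons}, Math. Res. Lett. \textbf{12} (2005), 19--21, arXiv:math/0407449.

\bibitem[CT06]{CT06}
Albert Chau and Luen-Fai Tam, \emph{On the complex structure of K\"ahler manifolds with nonnegative curvature}, J. Differential Geom. \textbf{73} (2006), 491--530.

\bibitem[FIK03]{FIK03}
Mikhail Feldman, Tom Ilmanen, and Dan Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"ahler-Ricci solitons}, J. Differential Geom. \textbf{65} (2003), 169--209.

\bibitem[Sie13]{Sie13}
Michael Siepmann, \emph{Ricci flows of Ricci flat cones}, Ph.D. thesis, ETH Z\"urich, 2013.

\end{thebibliography}
\end{document}
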